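\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Simple zeros of $\mathrm{GL}(2)$ $L$-functions]{A short proof of the power bound for simple zeros of $\mathrm{GL}(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Faveri proved that the completed $L$-function of a holomorphic newform of any weight, level and nebentypus has $\Omega(T^\delta)$ simple zeros up to height $T$, for every $\delta<2/27$. We give a short proof, which works for every $\delta<1/12$. One parabolic matrix replaces the asymptotic expansions of earlier work, and the large sieve at a single point replaces the zero-density theorem.
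\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S_k(\Gamma_0(N),\xi)$ be a newform, that is, a normalized primitive holomorphic cusp form. Let $N_f^s(T)$ count the simple zeros $\rho=\beta+i\gamma$ of its completed $L$-function $\Lambda_f$ with $|\gamma|\le T$.

\begin{theorem}\label{main}
For every newform $f$, of any weight $k\ge1$, level and nebentypus, and every $\delta<1/12$, we have $N_f^s(T)=\Omega(T^\delta)$.
\end{theorem}

\subsection*{Previous results}
Conrey and Ghosh \cite{CG} obtained $\Omega(T^{1/6-\eps})$ for the discriminant form. Booker \cite{B} proved that $N_f^s(T)\to\infty$ for every $f$. Booker, Milinovich and Ng \cite{BMN} obtained $\Omega(\log\log\log T)$ for odd $N$. The first power bound at arbitrary level is the main theorem of de Faveri \cite[Theorem 1.1]{dF}, which is Theorem \ref{main} for $\delta<2/27$. He also obtained $\delta<1/5$ for $N=1$. Recently Pearce-Crump \cite{PC} reached $\delta<4/35$ at every level, by adding to de Faveri's argument the large-value estimates behind a new sixth moment bound.

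\subsection*{What is new}
Since $2/27<1/12<4/35$, Theorem \ref{main} contains de Faveri's main theorem but is not a record. Our contribution is the proof, which uses no result from \cite{CG,B,BMN,dF,PC}. It simplifies the argument of \cite{dF} in three ways.

\begin{enumerate}
\item The link between simple zeros and additive twists (Proposition \ref{transfer}) follows from one parabolic matrix, Hecke's bound and Cauchy's estimate. This removes the expansions to all orders, the continuation of two auxiliary Mellin transforms and the Vandermonde elimination, which \cite{dF} takes from \cite{B,BMN}.

\item That proposition applies to linear combinations of newforms. We obtain the required poles by using it twice (Proposition \ref{diverge}). We need neither double additive twists nor Rankin--Selberg theory in progressions. The one extra input is a short application of Chebotarev's theorem.

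\item The zero-density theorem of \cite[Appendix A]{dF} is not needed, nor are its approximate functional equation and Huxley's large-value estimate. We use the classical large sieve at one point (Proposition \ref{strip}). This gives the abscissa $5/6$ instead of $7/9$, and the basic Hal\'asz--Montgomery inequality more than recovers the loss (Lemma \ref{sparse}).
\end{enumerate}

\subsection*{Credit for ideas}
Detecting simple zeros by additive twists goes back to \cite{CG}. The use of $L(\log L)''$ together with the zeros of Euler factors is from \cite{B}, and the bound for the sum over residues follows \cite{BMN}. From \cite{dF} we keep the overall strategy: pair the fractions $1/p$ and $-\overline N/p$, let the zeros of Euler factors accumulate, and show that a simple zero near $\Re s=1$ would be a zero of too many twists. Averaging over the zeros in the last step appears, with deeper inputs, in \cite[\S5]{dF} and \cite{PC}.

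\section{Notation and quoted results}

Fix $k$ and put $\nu=(k-1)/2$, $\Gamma_k(s)=(2\pi)^{-s-\nu}\Gamma(s+\nu)$ and $e(z)=e^{2\pi iz}$. For $z$ in the upper half-plane $\HH$ we write $y=\Im z$. Let $g=\sum\lambda_g(n)n^\nu e(nz)$ be a newform of weight $k$, level $M$ and nebentypus $\xi_g$, so that $\xi_g(-1)=(-1)^k$. Let $\bar g$ be the newform with conjugate coefficients. For a prime $q\nmid M$, set
\[
L_g(s)=\sum_{n\ge1}\lambda_g(n)n^{-s},\qquad \Lambda_g=\Gamma_kL_g,\qquad
P_{g,q}(s)=1-\lambda_g(q)q^{-s}+\xi_g(q)q^{-2s}.
\]
We quote the following results. None of them concerns simple zeros.

\begin{enumerate}
\item[(A)] \emph{Size} (Hecke; \cite{D,DS}). We have $g(z)\ll y^{-k/2}$ on $\HH$. The Dirichlet coefficients of $L_g$ and $1/L_g$ are bounded by the divisor function $d(n)$. The zeros of $P_{g,q}$ lie on $\Re s=0$.

\item[(B)] \emph{Analytic theory} (\cite[Chapter 5]{IK}, \cite{JS}). The function $\Lambda_g$ is entire, $L_g$ has polynomial growth in vertical strips, and $\Lambda_g(s)=\omega_gM^{1/2-s}\Lambda_{\bar g}(1-s)$ with $|\omega_g|=1$. The zeros of $\Lambda_g$ lie in $0<\Re s<1$. For $|t|\ge2$, only $O(\log|t|)$ of them have ordinate in $[t,t+1]$. If $t$ is at distance $\gg1/\log|t|$ from all ordinates, then $(L_g'/L_g)(x+it)\ll\log^2|t|$ for $-1/2\le x\le2$.

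\item[(C)] \emph{Twists} (\cite{AL}, \cite[\S14.8]{IK}). Let $\chi$ be a nonprincipal character modulo a prime $q\nmid M$, with Gauss sum $\tau(\chi)$. Then $\lambda_g(n)\chi(n)$ are the coefficients of a newform $g\otimes\chi$ of level $Mq^2$ and nebentypus $\xi_g\chi^2$, and
\[
\omega_{g\otimes\chi}=\omega_g\,\xi_g(q)\chi(M)\tau(\chi)^2/q.
\]
The convexity bound gives $L_{g\otimes\chi}(it)\ll_{g,\eps}(q(1+|t|))^{1+\eps}$.

\item[(D)] \emph{Reduction modulo $3$} \cite[Th\'eor\`eme 6.7]{DS}. Fix a prime of $\overline\Q$ above $3$. There is a continuous representation $\varrho:\operatorname{Gal}(\overline\Q/\Q)\to\mathrm{GL}_2(\overline{\mathbb F}_3)$ with finite image, unramified at every $q\nmid3M$, such that the characteristic polynomial of $\varrho(\mathrm{Frob}_q)$ is the reduction of $X^2-\lambda_g(q)q^\nu X+\xi_g(q)q^{k-1}$.

\item[(E)] \emph{The Weyl bound} \cite[Theorem 1.1]{Weyl}. We have $L_g(\frac12+it)\ll_{g,\eps}(1+|t|)^{1/3+\eps}$.

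\item[(F)] \emph{The large sieve and the Hal\'asz--Montgomery inequality} \cite[Theorems 7.13 and 9.6]{IK}. For complex $a_n$, for $Q,T\ge2$, and for $1$-spaced points $t_1,\dots,t_R\in[-T,T]$,
\begin{align}
\sum_{q\le Q}\ \sum_{\chi\bmod q\text{ primitive}}\Big|\sum_{n\le X}a_n\chi(n)\Big|^2&\ll(Q^2+X)\sum_{n\le X}|a_n|^2,\label{LS}\\
\sum_{r\le R}\Big|\sum_{n\le X}a_nn^{-it_r}\Big|^2&\ll(X+R\sqrt T)(\log T)\sum_{n\le X}|a_n|^2.\label{HM}
\end{align}
\end{enumerate}

\section{Simple zeros and additive twists}

For a newform $g$ of level $M$, put $g^*=\omega_g\bar g$ and, with $\psi=\Gamma'/\Gamma$,
\[
D_g=L_g\,(\log L_g)''=\sum_{n\ge1}c_g(n)n^{-s},\qquad
\Delta_g=\Lambda_g\,(\log\Lambda_g)''=\Gamma_kD_g+\psi'(s+\nu)\Lambda_g .
\]
Since $D_g=L_g''-(L_g')^2/L_g$, (A) gives $c_g(n)\ll n^\eps$. The poles of $\Delta_g$ are exactly the simple zeros $\rho$ of $\Lambda_g$. They are simple, with residue $-\Lambda_g'(\rho)$.

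The newforms of weight $k$ and level $M$ are a basis of their span $V_M$. We extend $g^*$, $L_g$, $\Lambda_g$, $c_g$, $D_g$ and $\Delta_g$ \emph{linearly} to all $g\in V_M$. By (B),
\begin{equation}\label{FE}
\Delta_g(s)=M^{1/2-s}\Delta_{g^*}(1-s),
\end{equation}
and all poles of $\Delta_g$ lie in $0<\Re s<1$. In the region $\Re s\ge0$, $s\ne0$, the functions $D_g$ and $\Delta_g$ have the same poles. The whole proof concerns the convergence of
\[
Z_g(\sigma)=\sum_{\rho}|r_\rho|\,e^{\pi|\gamma|/2}(1+|\gamma|)^{-\sigma-\nu},
\]
where $\rho=\beta+i\gamma$ runs over the poles of $\Delta_g$ and $r_\rho$ is the residue.

Let $a\ne0$ be an integer, let $\eta=\pm1$, and let $q\equiv\eta\pmod{Ma}$ be prime. For $\Re s>1$ define
\[
H_{g,a/q}(s)=(q-1)\Big(\sum_{n\ge1}c_g(n)e(an/q)n^{-s}-\eta^kq^{1-2s}D_g(s)\Big).
\]
If $g$ is a newform and $P=P_{g,q}$, then
\begin{equation}\label{key}
H_{g,a/q}(s)=\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\tau(\bar\chi)\chi(a)D_{g\otimes\chi}(s)-P(s-1)D_g(s)-qL_g(s)\Big(P''-\frac{(P')^2}{P}\Big)(s).
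\end{equation}
To see this, insert
\[
(q-1)e(an/q)=q-1-q\chi_0(n)+\sum_{\chi\ne\chi_0}\tau(\bar\chi)\chi(an).
\]
Twisting by a character commutes with products and derivatives of Dirichlet series. So the twist of $D_g$ by $\chi\neq\chi_0$ is $D_{g\otimes\chi}$, and its twist by $\chi_0$ is
\[
PL_g\,(\log PL_g)''=PD_g+L_g\big(P''-(P')^2/P\big).
\]
As $\xi_g(q)=\eta^k$, the total coefficient of $D_g$ is $q-1-qP(s)-(q-1)\xi_g(q)q^{1-2s}=-P(s-1)$.

\begin{proposition}\label{transfer}
Let $g\in V_M$, and let $a,\eta,q$ be as above. Suppose that either
\begin{enumerate}
\item[(i)] $\sigma>0$ and $Z_g(\sigma)<\infty$, or
\item[(ii)] $\sigma=-1/2$ and $\Delta_g$ is entire.
\end{enumerate}
Then $H_{g,a/q}$ continues holomorphically to $\Re s>\sigma$.
\end{proposition}

\begin{proof}
Implied constants may depend on $g,a,q,\sigma$. Put $Wh(z)=(-i\sqrt Mz)^{-k}h(-1/(Mz))$ and
\[
F_g(z)=\sum_{n\ge1}c_g(n)n^\nu e(nz),\qquad G=WF_{g^*},\qquad E=F_g-G .
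\]
We show that $E$ is small, and then use the periodicity of $F_g$ and $F_{g^*}$ to move $a/q$ to $0$.

\smallskip
\emph{Step 1: a formula for $E$.} Let
\[
A_g(z)=\int_1^\infty g(tz)\frac{\log t}{t-1}\,dt .
\]
Since $\psi'(s)=\int_1^\infty t^{-s}\frac{\log t}{t-1}\,dt$ for $\Re s>0$, Mellin inversion gives
\[
F_g(z)+A_g(z)=\frac1{2\pi i}\int_{(3/2)}\Delta_g(s)(-iz)^{-s-\nu}\,ds,
\]
first for $z=iy$ and then on $\HH$ by analytic continuation. Move the line to $\Re s=-1/2$. This is allowed because, by (B), \eqref{FE} and Stirling's formula, the integrand decays exponentially on both lines and on a suitable sequence of horizontal segments joining them. By \eqref{FE} and the substitution $s\mapsto1-s$, the new integral equals $W(F_{g^*}+A_{g^*})(z)$. Hence
\begin{equation}\label{E}
E=S-A_g+WA_{g^*},\qquad S(z)=\sum_\rho r_\rho(-iz)^{-\rho-\nu}.
\end{equation}
The next step shows that this sum converges absolutely.

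\smallskip
\emph{Step 2: a bound for $E$.} Let $\phi(t)=t\log t/(t-1)$, so that $\phi(1)=1$ and $\phi'(t)\ll1/t$ for $t\geq1$. Integration by parts gives
\[
zA_g'(z)=\int_1^\infty\phi(t)\frac{d}{dt}g(tz)\,dt=-g(z)-\int_1^\infty\phi'(t)g(tz)\,dt .
\]
Since $g(tz)\ll(ty)^{-k/2}$, the function $h=A_g$ satisfies
\begin{equation}\label{A}
|h(z)|+|zh'(z)|\ll y^{-k/2}\qquad(z\in\HH).
\end{equation}
So does $h=WA_{g^*}$, because $W$ preserves the bound $O(y^{-k/2})$ and $z(Wh)'=-kWh-W(zh')$.

Now let $z\in\HH$ lie in a fixed half-annulus $1/C\le|z|\le C$. Then $|\arg(-iz)|\le\pi/2-y/C$ and $e^{-|\gamma|y/C}\ll((1+|\gamma|)y)^{-\sigma-\nu-1}$. Therefore
\[
|S(z)|+|S'(z)|\ll\sum_\rho|r_\rho|(1+|\gamma|)e^{\pi|\gamma|/2-|\gamma|y/C}\ll Z_g(\sigma)\,y^{-\sigma-\nu-1}.
\]
As $k/2\le\sigma+\nu+1$, we conclude that in every fixed half-annulus
\begin{equation}\label{Ebound}
|E(z)|+|E'(z)|\ll y^{-\sigma-\nu-1}.
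\end{equation}

\smallskip
\emph{Step 3: moving the cusp.} Put $\ell=(q-\eta)/a$, which is a multiple of $M$. Since $F_{g^*}$ has period $1$,
\[
G(z)=(1-\ell z)^{-k}G(\tilde z),\qquad \tilde z=\frac z{1-\ell z}.
\]
Take $z=a/q+iy$ with $0<y\le1$, and let $u=(1-i\eta\ell qy)^{-1}$. Then
\[
(1-\ell z)^{-1}=\eta qu,\qquad \tilde z=\eta a+iq^2yu .
\]
Substituting $G=F_g-E$ and using the periodicity of $F_g$, we get
\begin{equation}\label{cusp}
F_g(a/q+iy)-(\eta q)^kF_g(iq^2y)=h_1(y)+h_2(y),
\end{equation}
where
\[
h_1(y)=E(z)-(\eta qu)^kE(\tilde z),\qquad
h_2(y)=(\eta q)^k\big(u^kF_g(iq^2yu)-F_g(iq^2y)\big).
\]
The points $z$ and $\tilde z$ stay in a fixed half-annulus, $\Im\tilde z=q^2y|u|^2\asymp y$, and $u$ and $\tilde z$ have bounded derivatives in $y$. So \eqref{Ebound} gives $h_1'(y)\ll y^{-\sigma-\nu-1}$.

Next we claim that $v^kF_g(iq^2yv)\ll y^{-\sigma-\nu-1}$ on the disc $|v-1|\le1/2$. In case (i) this follows from $c_g(n)\ll n^\sigma$. In case (ii) the claimed bound is $y^{-k/2}$, and we write $F_g=E+G$. The bound holds for $E$ by \eqref{E} and \eqref{A}, since $S=0$. It holds for $G$ because $F_{g^*}$ decays exponentially at $i\infty$ and is evaluated at a point of height $\gg1/y$. This proves the claim. Since $u-1\ll y$, Cauchy's estimate in $v$ gives $h_2(y)\ll y^{-\sigma-\nu}$ as $y\to0$.

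\smallskip
\emph{Step 4: the Mellin transform.} For large $\Re s$, integrate the left side of \eqref{cusp} against $y^{s+\nu-1}$ over $(0,\infty)$. The result is $\Gamma_k(s)H_{g,a/q}(s)/(q-1)$. The range $y\ge1$ contributes an entire function. After an integration by parts, the range $y\le1$ contributes
\[
\frac1{s+\nu}\Big(h_1(1)-\int_0^1h_1'(y)y^{s+\nu}\,dy\Big)+\int_0^1h_2(y)y^{s+\nu-1}\,dy .
\]
Both integrals are holomorphic for $\Re s>\sigma$, by Step 3. Since $1/((s+\nu)\Gamma_k(s))$ is entire, the proposition follows.
\end{proof}

\section{Divergence to the left of $1/2$}

From now on $f$ is the newform of Theorem \ref{main}. The following lemma uses complex conjugation as in Serre \cite{S}.

\begin{lemma}\label{primes}
For every multiple $M$ of $N$ there are infinitely many primes $q\equiv-1\pmod M$ such that all zeros of $P_{f,q}$ are simple.
\end{lemma}

\begin{proof}
Let $\varrho$ be attached to $f$ by (D). Adjoin the $3M$-th roots of unity to the field cut out by $\varrho$. By Chebotarev's theorem, infinitely many primes $q\nmid3M$ have Frobenius in the class of complex conjugation in this field. Such a prime satisfies $q\equiv-1\pmod{3M}$, so $\varrho(\mathrm{Frob}_q)$ is an involution of determinant $\xi(-1)(-1)^{k-1}=-1$. Its eigenvalues are $1$ and $-1$. Hence $X^2-\lambda_f(q)q^\nu X+\xi(q)q^{k-1}$ has distinct roots, because its reduction does. At $X=q^{s+\nu}$ this polynomial equals $X^2P_{f,q}(s)$.
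\end{proof}

\begin{proposition}\label{diverge}
We have $Z_f(\sigma)=\infty$ for every $\sigma<1/2$.
\end{proposition}

\begin{proof}
Suppose that $Z_f(\sigma)<\infty$, where we may assume $0<\sigma<1/2$. Then also $Z_{\bar f}(\sigma)<\infty$, since $\Lambda_{\bar f}(s)=\overline{\Lambda_f(\bar s)}$. Fix an odd prime $p=mN+1$ and put
\[
M=Np^2,\qquad g=\sum_{\chi\bmod p\text{ odd}}\tau(\bar\chi)\,f\otimes\chi\ \in V_M .
\]
The first coefficient of $g$ is $i(p-1)\sin(2\pi/p)$, so $L_g$ is not identically zero. Since $\tau(\chi)\tau(\bar\chi)=\chi(-1)p$ and $-mN\equiv1\pmod p$, (C) gives $\tau(\bar\chi)\omega_{f\otimes\chi}=\omega_f\tau(\chi)\bar\chi(m)$. Replacing $\chi$ by $\bar\chi$, we obtain
\[
g^*=\omega_f\sum_{\chi\bmod p\text{ odd}}\tau(\bar\chi)\chi(m)\,\bar f\otimes\chi .
\]
Thus \eqref{key} yields
\[
2D_g=H_{f,1/p}-H_{f,-1/p},\qquad 2D_{g^*}=\omega_f\big(H_{\bar f,m/p}-H_{\bar f,-m/p}\big).
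\]
By Proposition \ref{transfer}(i), both functions are holomorphic for $\Re s>\sigma$, and hence so are $\Delta_g$ and $\Delta_{g^*}$. Since $\sigma<1/2$, \eqref{FE} shows that $\Delta_g$ is entire.

Now take $q\equiv-1\pmod M$ as in Lemma \ref{primes}. By Proposition \ref{transfer}(ii), $H_{g,1/q}$ is holomorphic for $\Re s>-1/2$. Every odd $\chi$ modulo $p$ has $\chi(q)=-1$. So all the forms $f\otimes\chi$ occurring in $g$ have the same Euler polynomial at $q$, namely $P(s)=P_{f,q}(s+\pi i/\log q)$, and its zeros are simple. Sum \eqref{key} over these forms with weights $\tau(\bar\chi)$. No $D$-term has a pole on the imaginary axis away from $0$, so neither does
\[
L_g\cdot\big(P''-(P')^2/P\big).
\]
Hence $L_g$ vanishes at every nonzero zero of $P$. These zeros lie on the imaginary axis, and $P$ has period $2\pi i/\log q$. So $L_g$ has at least $\lfloor(\log q)/2\pi\rfloor$ zeros on the segment $[i,2i]$. As $q$ is arbitrarily large, the entire function $L_g$ vanishes identically, a contradiction.
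\end{proof}

This already gives Booker's theorem that $\Lambda_f$ has infinitely many simple zeros.

\section{Simple zeros to the right of $5/6$}

\begin{proposition}\label{strip}
If $Z_f(5/6)<\infty$, then every simple zero of $\Lambda_f$ satisfies $1/6\le\beta\le5/6$.
\end{proposition}

\begin{proof}
By the symmetry $\rho\mapsto1-\bar\rho$, it suffices to exclude a simple zero $\rho$ with $5/6<\beta<1$. Fix such a zero. Implied constants may depend on it.

Let $q\equiv1\pmod N$ be prime. By Proposition \ref{transfer}(i), $H_{f,1/q}$ is holomorphic at $\rho$. By (A), $P_{f,q}$ does not vanish at $\rho$ or at $\rho-1$. So the last term of \eqref{key} is holomorphic at $\rho$, while the middle term has a pole there. Some $D_{f\otimes\chi}$ must cancel this pole, and then $L_{f\otimes\chi}(\rho)=0$. By the prime number theorem in progressions, for large $Q$ there is therefore a set $\mathcal X$ of primitive characters, of prime conductors $q\le Q$ not dividing $N$, with
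\begin{equation}\label{many}
|\mathcal X|\gg Q/\log Q,\qquad L_{f\otimes\chi}(\rho)=0\quad(\chi\in\mathcal X).
\end{equation}

We now use the classical zero detector (see \cite{M}). For $\chi\in\mathcal X$, let $K_\chi(s)$ be the sum of the terms $n\le Q$ of the Dirichlet series of $1/L_{f\otimes\chi}(s)$. Then
\[
L_{f\otimes\chi}(s)K_\chi(s)=1+\sum_{n>Q}b_n\chi(n)n^{-s}\qquad(\Re s>1),
\]
where $b_n$ is independent of $\chi$ and $b_n\ll n^\eps$ uniformly in $Q$. With $Y=Q^{5/2}$,
\[
e^{-1/Y}+\sum_{n>Q}b_n\chi(n)n^{-\rho}e^{-n/Y}
=\frac1{2\pi i}\int_{(2)}L_{f\otimes\chi}(s)K_\chi(s)\Gamma(s-\rho)Y^{s-\rho}\,ds .
\]
Move the line to $\Re s=0$. No pole is crossed, because $L_{f\otimes\chi}(\rho)=0$ and $\beta<1$. By convexity and the trivial bound $K_\chi(it)\ll Q^{1+\eps}$, the integral is $\ll Q^{2+2\eps}Y^{-5/6}=o(1)$. The terms $n>Q^3$ on the left also contribute $o(1)$.

Let $B_1(\chi)$ and $B_2(\chi)$ be the parts of the sum with $Q<n\le Q^{3/2}$ and $Q^{3/2}<n\le Q^3$. Then $B_1+B_2=-1+o(1)$, so $|B_1^2|^2+|B_2|^2\gg1$ on $\mathcal X$. Both $B_1^2$ and $B_2$ have the form
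\[
\sum_{Q^{3/2}<n\le Q^3}a_n\chi(n),\qquad a_n\ll_\eps n^{-\beta+\eps},
\]
with $a_n$ independent of $\chi$. Splitting into dyadic blocks and applying \eqref{LS}, we get, for every $\eps>0$,
\[
|\mathcal X|\ll Q^\eps\max_{Q^{3/2}\le X\le Q^3}(Q^2+X)X^{1-2\beta}\ll Q^\eps\big(Q^{7/2-3\beta}+Q^{6-6\beta}\big).
\]
Since $\beta>5/6$, both $7/2-3\beta$ and $6-6\beta$ are less than $1$. This contradicts \eqref{many}.
\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{sparse}
Fix $\kappa\in(5/6,1)$. If $T\ge2$ and $t_1,\dots,t_R\in[-T,T]$ are $1$-spaced, then
\[
\sum_{r\le R}|L_f(\kappa+it_r)|\ll RT^{1/12}+R^{1/2}T^{1/8}.
\]
\end{lemma}

\begin{proof}
The strict inequality $\kappa>5/6$ will absorb all logarithms and $\eps$-powers. Let $Y=T^{3/4}$ and $s=\kappa+it_r$. Move the line in $\frac1{2\pi i}\int_{(1)}L_f(s+w)\Gamma(w)Y^w\,dw$ to $\Re w=1/2-\kappa$. By (E),
\[
L_f(s)=\sum_{n\ge1}\lambda_f(n)n^{-s}e^{-n/Y}+O\big(Y^{1/2-\kappa}T^{1/3+\eps}\big).
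\]
The error is $O(T^{1/12})$, and by (A) so is the sum over $n\le\sqrt T$. Split the remaining terms into blocks $X<n\le2X$ with $X=2^j\sqrt T$, $j\ge0$. By Cauchy's inequality and \eqref{HM}, the contribution of one block to the sum over $r$ is
\[
\ll R^{1/2}(X+R\sqrt T)^{1/2}X^{-1/3}e^{-X/Y}\le R^{1/2}X^{1/6}e^{-X/Y}+RT^{1/4}X^{-1/3}.
\]
Summing over $j$ gives $O(R^{1/2}Y^{1/6}+RT^{1/12})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N_f^s(T)\ll T^\delta$ for some $0<\delta<1/12$.

Let $\theta\ge1/2$ be such that all simple zeros satisfy $1-\theta\le\beta\le\theta$, and fix $\kappa>\theta$. For each simple zero, Cauchy's formula gives
\[
\Lambda_f'(\rho)=\frac1{2\pi i}\Big(\int_{(\kappa)}-\int_{(1-\kappa)}\Big)\Lambda_f(s)\frac{e^{(s-\rho)^2}}{(s-\rho)^2}\,ds
\ll\int_\R|\Lambda_f(\kappa+i\gamma+it)|e^{-t^2}\,dt,
\]
because $|\Lambda_f(1-\kappa+it)|=N^{\kappa-1/2}|\Lambda_f(\kappa+it)|$. By Stirling's formula,
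\[
\Gamma_k(\kappa+i\gamma+it)\ll(1+|\gamma|)^{\kappa+\nu-1/2}e^{-\pi|\gamma|/2}e^{t^2/2}.
\]
Summing over the simple zeros, we obtain
\begin{equation}\label{Z}
Z_f(\sigma)\ll\int_\R e^{-t^2/2}\sum_\rho|L_f(\kappa+i\gamma+it)|\,(1+|\gamma|)^{\kappa-1/2-\sigma}\,dt .
\end{equation}
We use this twice.

First take $\theta=1$ and $\kappa=5/4$. Then $L_f(\kappa+it)\ll1$, so
\[
Z_f(5/6)\ll\sum_\rho(1+|\gamma|)^{-1/12}<\infty .
\]

By Proposition \ref{strip}, we may now take $\theta=5/6$ and any $\kappa\in(5/6,1)$. By (B), the simple zeros with $|\gamma|\le T$ split into $O(\log T)$ sets with $1$-spaced ordinates, each of size $O(T^\delta)$. Apply Lemma \ref{sparse} with $T(1+|t|)$ in place of $T$. Since $\delta+1/12<\delta/2+1/8$, it gives
\[
\sum_{|\gamma|\le T}|L_f(\kappa+i\gamma+it)|\ll(1+|t|)\,T^{\delta/2+1/8}\log T .
\]
Summing dyadically in \eqref{Z}, we find that $Z_f(\sigma)<\infty$ whenever $\sigma>\kappa-3/8+\delta/2$. As $\kappa$ decreases to $5/6$, this threshold tends to
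\[
\frac{11}{24}+\frac\delta2<\frac12 .
\]
So $Z_f(\sigma)<\infty$ for some $\sigma<1/2$, contradicting Proposition \ref{diverge}. Hence $N_f^s(T)/T^\delta$ is unbounded as $T\to\infty$, for every $\delta<1/12$.
\end{proof}

\end{document}
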